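\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\Sch{{\mathfrak S}}
\newcommand\Gro{{\mathfrak G}}
\newcommand\T{{\mathcal T}}
\newcommand\run[2]{\langle #1,#2\rangle}
\newcommand\dfn[1]{\textbf{#1}}

\begin{document}
\pagestyle{plain}

\title{A formula for Schubert calculus one row past separated descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a permutation \dfn{thin} if its $132$-patterns with different peaks span
disjoint intervals of values. For example, its diagram may consist of a
partition and further boxes in one row. We give a subtraction-free formula for
multiplying the double Schubert polynomial of a thin permutation by an
\emph{arbitrary} double Schubert polynomial. This yields a formula for
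$\Sch_u\Sch_v$ whenever the diagram of $u$ has at most one nonempty row below
the first descent of $v$. The case of no such row is that of separated
descents, which contains the truncation Schubert problems of [Knutson--Yong, '04].
The formula counts leaves of a tree. It holds in equivariant cohomology, where it
is Graham-positive, and with two different sets of coefficient variables.
It does not cover $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sch_w(x;y)$, for $w\in S_\infty=\bigcup_n S_n$, be the double Schubert
polynomials. They represent the Schubert classes in the equivariant cohomology
of the variety of complete flags in ${\mathbb C}^n$. Given a further set of
variables $z$, define the \dfn{structure constants} $c_{u,v}^w(y;z)$ by
\begin{equation}\label{eqn:def}
\Sch_u(x;z)\,\Sch_v(x;y)=\sum_{w\in S_\infty}c_{u,v}^w(y;z)\,\Sch_w(x;y).
\end{equation}
When $\ell(w)=\ell(u)+\ell(v)$, these are the integers $c_{u,v}^w$ of ordinary
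Schubert calculus. At $z=y$ they are the equivariant structure constants, which
lie in ${\mathbb N}[y_{i+1}-y_i]$ by a theorem of Graham~\cite{graham}.
Gao and Xiong~\cite{GX} proved Samuel's conjecture~\cite{samuel1} that in general
they lie in ${\mathbb N}[y_i-z_j]$. Both proofs are geometric. No
subtraction-free combinatorial formula is known even for all the integers
$c_{u,v}^w$; see~\cite{HY} for the complexity-theoretic status of this problem.

Extending work of Kogan~\cite{kogan}, Knutson and Yong~\cite{KY} gave such a
formula, in cohomology and $K$-theory, for their \emph{truncation Schubert
problems}. These problems have \dfn{separated descents}: for some $k$, the
descents of $u$ are at most $k$ and those of $v$ are at least $k$.
The separated case was later solved in full by Huang~\cite{huang}, in equivariant
$K$-theory by Knutson and Zinn-Justin~\cite{KZ3}, and with $z\neq y$ by Fan, Guo
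and Xiong~\cite{FGX} and by Samuel~\cite{samuel1,samuel2}.

To go further, Knutson and Zinn-Justin define the \dfn{overlap} of $u$ and $v$
to be the number of positions, from the first descent of $v$ to the last descent
of $u$, at which $u$ or $v$ has a descent. They give a rule for overlap two, in
cohomology and $K$-theory, and state that they have no equivariant version of
it~\cite{KZ3}. There are also rules when $u$ and $v$ have descents in at most
three positions altogether~\cite{BKPT,KZ1} (equivariantly, at most
two~\cite{buch}), when both are inverse Grassmannian~\cite{PW}, and for those
$w$ that one factor ``dominates''~\cite{samuel2}. With $v$ and $w$ arbitrary,
there are rules when $u$ is dominant~\cite{samuel1,samuel2} and when $\Sch_u$ is
a Schur polynomial of special shape, notably a hook~\cite{sottile} or, very
recently, a two-row shape~\cite{yu}.

Our main result is a subtraction-free formula for $c_{u,v}^w(y;z)$ when $u$ is
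\emph{thin} (defined below) and $v$ and $w$ are arbitrary. It implies a formula
whenever $v$ has no descent before $k$ and the diagram of $u$ has at most one
nonempty row below row $k$. This family contains all pairs with separated
descents. It also contains pairs of arbitrarily large overlap, since the extra
row may be anywhere and $v$ may have any number of descents above it.
As far as we know, the formula is new for these pairs even in ordinary
cohomology. When the extra row is row $k+1$, the overlap is at most two, and we
obtain a Graham-positive equivariant rule where \cite{KZ3} has a nonequivariant
one.

The result has limits. It strengthens the cohomological statement of
\cite[Theorem~1]{KY} and makes it equivariant, but we do not obtain a
$K$-theoretic version; the obstacle is described at the end of Section~3.
Nor does our family contain every pair of overlap two, or the two-row case
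of~\cite{yu}.

The proof is elementary, and several of its ingredients are borrowed.
As in~\cite{KY}, the answer is organized as a tree. Moving divided differences
past a symmetric factor is Knutson's descent cycling~\cite{knutson}.
Multiplying by a dominant permutation one column at a time, and deducing the
separated case from this, is the method of Samuel~\cite{samuel1}.
Pushing a polynomial through a word of divided differences is Macdonald's
calculus of skew operators~\cite{macdonald}, from which Liu~\cite{liu} rederived
the Pieri rule. The new point is how to multiply by a column that has one
detached box. The contribution of such a column need not be Schubert-positive,
so negative terms must cancel. Lemma~\ref{lem:push}(ii) performs that
cancellation in closed form.

\section{Moves on permutations and the main result}

The \dfn{diagram} of $u$ is
$D(u)=\{(i,j): u(i)>j,\ u^{-1}(j)>i\}$. Its row $i$ is nonempty exactly when
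$u(i)>u(l)$ for some $l>i$. A \dfn{$132$-pattern} of $u$ is a triple of positions
$j<i<l$ with $u(j)<u(l)<u(i)$. Its \dfn{peak} is $i$ and its \dfn{span} is the
interval $[u(j),u(l)]$. A permutation with no such pattern is \dfn{dominant}.
Call $u$ \dfn{thin} if any two $132$-patterns with different peaks have disjoint
spans.

\begin{Example}
The peaks are the rows containing a box of $D(u)$ outside the partition in the
northwest corner. So $u$ is thin if all such boxes lie in one row. This includes
dominant permutations, the permutations with $\Sch_u=h_r(x_1,\ldots,x_q)$, and
$3142$. The permutation $465132$ is thin and has two peaks, while $13524$ is not
thin.

The single Schubert polynomial of $3142$ is $x_1\cdot x_1(x_2+x_3)$, with one
factor for each column of the diagram. The second factor equals
$\Sch_{2143}-\Sch_{312}$. Thus one cannot just multiply by the columns in
succession and expect positivity.
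\end{Example}

We let \dfn{words} in the positive integers act on permutations, rightmost letter
first. The letter $i$ sends $w$ to $ws_i$ if $w(i)>w(i+1)$, and to the symbol
$\emptyset$ otherwise. Every letter fixes $\emptyset$. Juxtaposition of words
means concatenation. Write $\run{a}{k}$ for the word $(a,a+1,\ldots,a+k-1)$,
which is empty if $k\le0$, and write $[q]=\{1,\ldots,q\}$.

Let $u\ne id$ be thin, let $v$ be any permutation, and let $c\geq1$.
We define the \emph{moves} from $(u,v)$ at time $c$ in four steps.

\smallskip\noindent\dfn{Peeling $u$.}
Let $p=u^{-1}(1)-1$, let $q$ be the last descent of $u$, and put $m=q-p$.
Then $m=0$ or $m\ge2$. Let $u^0$ be obtained from $u$ by deleting the entry $1$
and subtracting $1$ from the other entries. If $m>0$, let $u^1=u^0s_{q-1}$.
Both are thin, by Lemma~\ref{lem:peel} below.

\smallskip\noindent\dfn{Sorting $v$.}
Let $v^\downarrow$ be $v$ with its first $q$ entries sorted into decreasing
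order. Let $v^\flat$ be $v$ with the entries in positions $1,\ldots,p$, and
separately those in positions $p+1,\ldots,q$, sorted into decreasing order.
Choose a word $\alpha$ in the letters $1,\ldots,p-1$ and a word $\gamma$ in the
letters $p+1,\ldots,q-1$ with $\gamma\alpha(v^\flat)=v$. For $a\in[p]$ put
\[
\lambda_a=\#\{b: p<b\le q,\ v^\flat(b)>v^\flat(a)\},
\qquad\text{so that}\qquad 0\le\lambda_1\le\cdots\le\lambda_p\le m .
\]

\smallskip\noindent\dfn{Cutting.}
A \dfn{cut} is a sequence $\kappa=(k_1,\ldots,k_p)$ with $0\le k_a\le\lambda_a$.
(If $p=0$, there is one cut, the empty one.) It determines two words and a subset
of $[q]$:
\begin{align*}
H(\kappa)&=\run{p}{k_p}\cdots\run{2}{k_2}\run{1}{k_1},\\
T(\kappa)&=T_1T_2\cdots T_p,\qquad\text{where }
T_a=\run{p+k_a+1}{\lambda_a-k_a-1},\\
A_0(\kappa)&=\{a+\lambda_a: k_a=\lambda_a\}.
\end{align*}
Suppose $m>0$. Call $a\in[p]$ \dfn{late} if $\lambda_a=m$ and $k_a\ge m-1$.
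Let $i(\kappa)$ be the largest index that is not late, or $0$ if there is none.
The cut is \dfn{good} if $k_a=m$ for all $a>i(\kappa)$, and then we put
\[
A_1(\kappa)=A_0(\kappa)\cup\{i(\kappa)+m\}.
\]
If $m=0$, no cut is good.

\smallskip\noindent\dfn{Lifting.}
Let $A\subseteq[q]$. An \dfn{$A$-lift} of $v^\downarrow$ is made by visiting the
positions $j\in A$ in increasing order. At each one, we either
\begin{itemize}
\item \emph{stay}, which contributes the factor $y_{v^\downarrow(j)}-z_c$, or
\item \emph{jump}, exchanging the entry in position $j$ with an entry in a
position $b>q$ so that the length of the current permutation goes up by exactly
one.
\end{itemize}
The \dfn{weight} of the lift is the product of the factors contributed by its
stays.

\smallskip
A \dfn{move} consists of a \dfn{type} $\epsilon\in\{0,1\}$, a cut $\kappa$, which
must be good if $\epsilon=1$, and an $A_\epsilon(\kappa)$-lift $v'$ of
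$v^\downarrow$ with $\alpha H(\kappa)(v')\neq\emptyset$. Its weight is that of
the lift.

Now let $\tau$ be a word, $u$ a thin permutation and $v$ any permutation.
The rooted tree $\T(\tau,u,v)$ has vertices labeled by triples of this kind, and
its root, at depth $0$, is labeled $(\tau,u,v)$. A vertex $(\tau,u,v)$ of depth
$c-1$ with $u\neq id$ has one child
\[
\bigl(\tau\,\gamma\,T(\kappa),\ \ u^\epsilon,\ \ \alpha H(\kappa)(v')\bigr)
\]
for each move from $(u,v)$ at time $c$. A vertex $(\tau,id,v)$ has no children,
and we call it a \dfn{$w$-leaf} if $\tau(v)=w$. The weight of a vertex is the
product of the weights of the moves leading to it. If $u\in S_n$, then
$u^0,u^1\in S_{n-1}$, so the tree is finite and has depth less than $n$.

\begin{Theorem}\label{thm:main}
Let $v,w\in S_\infty$. Suppose that $u=\tau(\tilde u)$, where $\tilde u$ is thin
and no letter of the word $\tau$ is a descent of $v$. (If $u$ itself is thin, take
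$\tau$ empty; there is then no condition on $v$.)
\begin{itemize}
\item[(i)] $c_{u,v}^w(y;z)$ is the sum of the weights of the $w$-leaves of
$\T(\tau,\tilde u,v)$.
\item[(ii)] At $z=y$, each of these weights is either zero or a product of
factors $y_a-y_c$ with $a>c$.
\item[(iii)] If $\ell(w)=\ell(u)+\ell(v)$, then $c_{u,v}^w$ is the number of
$w$-leaves of $\T(\tau,\tilde u,v)$.
\end{itemize}
\end{Theorem}

\begin{Example}
Take $u=3142$ and $v=1432$, with $\tau$ empty. We work in ordinary cohomology, so
only moves without stays matter. Here $p=1$, $q=3$, $m=2$, $u^0=231$ and
$u^1=213$. The words $\alpha,\gamma$ are empty, $v^\downarrow=4312$ and
$\lambda_1=2$. The cuts $(2)$ and $(0)$ are good, while $(1)$ is not.
The root has five relevant children:
\[
\begin{array}{c|c|c|c|c|c|l|l}
\epsilon&\kappa&H&T&A_\epsilon&v'&\text{child}&\text{leaves below it}\\ \hline
0&(2)&(1,2)&()&\{3\}&4321&((),231,2431)&35214\\
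0&(1)&(1)&()&\{\}&4312&((),231,3412)&45123\\
0&(0)&()&(2)&\{\}&4312&((2),231,4312)&51423\\
1&(2)&(1,2)&()&\{2,3\}&45213&((),213,24513)&42513,\ 34512\\
1&(0)&()&(2)&\{3\}&4321&((2),213,4321)&52314
\end{array}
\]
Each child needs one more move, with $m=0$. The outcome is
\[
\Sch_{3142}\Sch_{1432}=\Sch_{35214}+\Sch_{45123}+\Sch_{51423}
+\Sch_{42513}+\Sch_{34512}+\Sch_{52314}.
\]
\end{Example}

The word $\tau$ lets us drop all conditions on the rows of $D(u)$ down to the
first descent of~$v$.

\begin{Corollary}\label{cor:row}
Suppose that $v$ has no descent smaller than $k$, and that $D(u)$ has at most one
nonempty row below row $k$. Let $\tilde u$ be $u$ with its first $k$ entries
sorted into decreasing order, and let $\tau$ be a word in the letters
$1,\ldots,k-1$ with $\tau(\tilde u)=u$. Then $\tilde u$ is thin, and all three
conclusions of Theorem~\ref{thm:main} hold.
\end{Corollary}

The diagram $D(u)$ is empty below row $k$ exactly when $u$ has no descent after
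$k$, which is the case of separated descents. The truncation Schubert problems
$(\sigma,\rho,\pi)$ of~\cite{KY} are of this kind. Indeed, there $\sigma\in S_n$
has last descent $l\le t$, and $\Gro_\rho$ is obtained from a polynomial symmetric
in $x_1,\ldots,x_{n+1}$ by setting the variables after $x_t$ to zero. Hence $\rho$
has no descent before $\min(t,n+1)\ge l$.

\begin{Example}
Let $u$ have Lehmer code $(a_1,\ldots,a_k,0,\ldots,0,b)$, with $b>0$ in position
$q\geq k+3$. Here $a_k>0$, and $a_1,\ldots,a_{k-1}$ are unrestricted. Let $v$ have
first descent $k$, and descents at all of $k,\ldots,q$. Corollary~\ref{cor:row}
applies. The overlap is at least $q-k+1\geq 4$ for either order of the factors,
so the puzzle rules of \cite{BKPT,KZ1,KZ3} do not apply.
\end{Example}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:row}}

We recall the facts we need about double Schubert polynomials;
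see~\cite{macdonald}. The divided differences
$\partial_if=(f-s_if)/(x_i-x_{i+1})$ act on the $x$ variables. They satisfy the
braid relations, and $\partial_i$ commutes with multiplication by any polynomial
symmetric in $x_i,x_{i+1}$. For a word $\tau=(i_1,\ldots,i_r)$, put
$\partial_\tau=\partial_{i_1}\cdots\partial_{i_r}$. With $\Sch_\emptyset=0$, we
have
\begin{equation}\label{eqn:act}
\partial_\tau\Sch_w=\Sch_{\tau(w)}.
\end{equation}
In particular, $\Sch_w$ is symmetric in $x_i,x_{i+1}$ unless $i$ is a descent of
$w$, and it involves no $x_i$ beyond the last descent of $w$. If $w$ is dominant,
then $D(w)$ is the diagram of a partition and
$\Sch_w(x;z)=\prod_{(i,j)\in D(w)}(x_i-z_j)$.

Throughout, put $X_j=x_j-z_1$ and $X_A=\prod_{j\in A}X_j$. The only
multiplication rule we use is the equivariant form of Monk's formula.

\begin{Theorem}[see \cite{KV}]\label{thm:monk}
For $v\in S_\infty$ and $j\ge1$,
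\[
X_j\,\Sch_v(x;y)=(y_{v(j)}-z_1)\,\Sch_v(x;y)
+\sum_{b>j}\Sch_{vt_{jb}}(x;y)-\sum_{a<j}\Sch_{vt_{aj}}(x;y),
\]
where each sum runs over the transpositions that raise the length of $v$ by
exactly one.
\end{Theorem}

Theorem~\ref{thm:main} will follow by iterating the next identity, in which
$z'=(z_2,z_3,\ldots)$.

\begin{Theorem}\label{thm:step}
Let $u\neq id$ be thin and let $v\in S_\infty$. Then
\[
\Sch_u(x;z)\,\Sch_v(x;y)=\sum{\rm weight}\cdot
\partial_{\gamma T(\kappa)}
\Bigl(\Sch_{u^\epsilon}(x;z')\,\Sch_{\alpha H(\kappa)(v')}(x;y)\Bigr),
\]
where the sum is over the moves $(\epsilon,\kappa,v')$ from $(u,v)$ at time $1$.
\end{Theorem}

We need three lemmas, for peeling, cutting and lifting. In operator identities, a
polynomial stands for multiplication by that polynomial. Direct computation gives
\begin{equation}\label{eqn:leibniz}
X_j\partial_j=\partial_jX_{j+1}+1,\qquad
\partial_jX_j=X_{j+1}\partial_j+1 .
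\end{equation}

\begin{Lemma}\label{lem:peel}
Let $u\ne id$ be thin. Then $u(p+1)<\cdots<u(q)$, and
$\Sch_u(x;z)=X_{[p]}\,F$, where
\[
F=\begin{cases}
\Sch_{u^0}(x;z')&\text{if }m=0,\\
\Sch_{u^0}(x;z')+X_q\,\Sch_{u^1}(x;z')&\text{if }m>0.
\end{cases}
\]
The permutations $u^0$ and $u^1$ are thin and have no descent after $q$.
If $m>0$, then $u^0$ has no descent after $q-1$.
\end{Lemma}

\begin{proof}
Suppose $m=0$; the formula in this case does not use thinness.
If $u(1)>\cdots>u(p)$, then $u$ and $u^0$ are dominant, and $D(u^0)$ is $D(u)$
with its first column, of height $p$, removed. The product formula then gives the
claim. Every other $u$ with $m=0$ is reached from one of these by a word in the
letters $1,\ldots,p-1$. Such a word acts in the same way on $u$ and on $u^0$, and
its operator commutes with $X_{[p]}$. So the formula holds whenever $m=0$.

Suppose $m>0$. If $i>p+1$ and $u(i)>u(l)$ for some $l>i$, then $(p+1,i,l)$ is a
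$132$-pattern whose span contains $1$. By thinness there is only one such $i$,
and it must be $q$. Hence
\[
1=u(p+1)<\cdots<u(q-1)<u(q+1)<u(q+2)<\cdots,\qquad u(q)>u(q+1).
\]
The statements about the descents of $u$, $u^0$ and $u^1$ follow.

Let $u^\sharp$ be obtained from $u$ by moving the entry $u(q)$ leftward to
position $p+1$. Then $u^\sharp(p+2)=1$ and the last descent of $u^\sharp$ is
$p+1$. By the first case, $\Sch_{u^\sharp}(x;z)=X_{[p+1]}\,g$, where
$g=\Sch_{(u^\sharp)^0}(x;z')$ involves no $x_j$ with $j>p+1$. Moving the entry
back and using \eqref{eqn:act},
\[
\Sch_u(x;z)=X_{[p]}\;\partial_{q-1}\cdots\partial_{p+1}(X_{p+1}\,g).
\]
By \eqref{eqn:leibniz}, the operator $\partial_{q-1}\cdots\partial_{p+1}X_{p+1}$
equals $X_q\partial_{q-1}\cdots\partial_{p+1}$ plus the sum of the products
obtained from $\partial_{q-1}\cdots\partial_{p+1}$ by omitting one factor
$\partial_j$. If $j<q-1$, this product kills $g$, because $\partial_{j+1}$ is
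applied to a polynomial involving no $x$ variable beyond $x_j$. Finally,
$\partial_{q-2}\cdots\partial_{p+1}g=\Sch_{u^0}(x;z')$ and
$\partial_{q-1}\Sch_{u^0}=\Sch_{u^1}$. This proves the formula.

It remains to check thinness. Add $1$ to every entry of $u^0$ and $u^1$, so that
their entries are entries of $u$. It suffices to show that the span of each of
their $132$-patterns lies in the span of a $132$-pattern of $u$ with the same
entry at its peak. This is clear for $u^0$, and for a pattern of $u^1$ that does
not use both of the positions $q-1,q$. A pattern of $u^1$ that uses both has the
form $(q-1,q,l)$, since these positions are adjacent and form an ascent. Its last
two entries are $u(q)$ and $u(l+1)$, so the pattern $(p+1,q,l+1)$ of $u$ has the
required property.
\end{proof}

\begin{Lemma}\label{lem:push}
Let $0\le\lambda_1\le\cdots\le\lambda_p\le m=q-p$, and regard $\lambda$ itself as
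a cut.
\begin{itemize}
\item[(i)] We have
\[
X_{[p]}\,\partial_{H(\lambda)}
=\sum_\kappa\partial_{T(\kappa)}\,\partial_{H(\kappa)}\,X_{A_0(\kappa)}.
\]
\item[(ii)] If $m>0$, then for any linear operator $\Phi$,
\[
\sum_\kappa\partial_{T(\kappa)}\,\Phi\,X_q\,\partial_{H(\kappa)}\,X_{A_0(\kappa)}
=\sum_{\kappa\ {\rm good}}
\partial_{T(\kappa)}\,\Phi\,\partial_{H(\kappa)}\,X_{A_1(\kappa)}.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Write $C_a(k)=\partial_{\run{a}{k}}$. This operator commutes with $X_j$ unless
$a\le j\le a+k$. The braid relations give
\begin{equation}\label{eqn:shift}
C_a(k)\,\partial_j=\partial_{j+1}\,C_a(k)\qquad\text{for }a\le j\le a+k-2.
\end{equation}
Repeated use of \eqref{eqn:leibniz} gives
\begin{equation}\label{eqn:row}
X_aC_a(\lambda_a)=C_a(\lambda_a)X_{a+\lambda_a}
+\sum_{k=0}^{\lambda_a-1}C_{a+k+1}(\lambda_a-k-1)\,C_a(k).
\end{equation}
Here the $k$th summand is $C_a(\lambda_a)$ with $\partial_{a+k}$ omitted, and we
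have commuted the two remaining pieces.

(i) We process $a=1,2,\ldots,p$ in turn. The claim is that, once the indices
smaller than $a$ have been processed, the left side equals
\[
\sum_{k_1,\ldots,k_{a-1}}\partial_{T_1\cdots T_{a-1}}\;
X_a\cdots X_p\;C_p(\lambda_p)\cdots C_a(\lambda_a)\;
C_{a-1}(k_{a-1})\cdots C_1(k_1)
\prod_{b<a,\ k_b=\lambda_b}X_{b+\lambda_b}.
\]
For $a=1$ this is trivial, and for $a=p+1$ it is (i). To pass from $a$ to $a+1$,
move $X_a$ rightward until it meets $C_a(\lambda_a)$, and apply \eqref{eqn:row}.

In the first term, $X_{a+\lambda_a}$ commutes with $C_b(k_b)$ for $b<a$, since
$b+k_b<a+\lambda_a$. This gives the summand with $k_a=\lambda_a$.

In the term indexed by $k$, move $C_{a+k+1}(\lambda_a-k-1)$ to the left. Its
letters lie between $a+1$ and $a+\lambda_a-1$. Since $\lambda$ is weakly
increasing, \eqref{eqn:shift} lets it pass each of
$C_{a+1}(\lambda_{a+1}),\ldots,C_p(\lambda_p)$, and each passage raises its letters
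by one. It thereby becomes $\partial_{T_a}$ for $k_a=k$. The letters of $T_a$
exceed $p$, so this operator commutes with $X_{a+1}\cdots X_p$. This gives the
summand with $k_a=k$.

(ii) Group the cuts according to $i=i(\kappa)$ and $(k_1,\ldots,k_i)$. Within a
group, $\lambda_a=m$ for all $a>i$, and these $k_a$ range independently over
$\{m-1,m\}$. The words $T_a$ with $a>i$ are empty, so $T(\kappa)$ is constant on
the group. The group has exactly one good member $\kappa^*$. It therefore suffices
to prove that
\begin{equation}\label{eqn:group}
X_q\sum_{\kappa\text{ in the group}}\partial_{H(\kappa)}X_{A_0(\kappa)}
=\partial_{H(\kappa^*)}X_{A_1(\kappa^*)}.
\end{equation}

The sum in \eqref{eqn:group} factors as $Y_p\cdots Y_{i+1}\,W$, where
\begin{align*}
W&=C_i(k_i)\cdots C_1(k_1)\prod_{b\le i,\ k_b=\lambda_b}X_{b+\lambda_b},\\
Y_a&=C_a(m)X_{a+m}+C_a(m-1)=C_a(m-1)\,X_{a+m-1}\,\partial_{a+m-1}.
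\end{align*}
The last equality is \eqref{eqn:leibniz}. Now $X_{a+m}$ commutes with $C_a(m-1)$,
and the symmetric product $X_{a+m-1}X_{a+m}$ commutes with $\partial_{a+m-1}$.
Hence
\begin{equation}\label{eqn:key}
X_{a+m}\,Y_a=C_a(m)\,X_{a+m-1}\,X_{a+m}.
\end{equation}
Also, $X_{a+m}$ commutes with $Y_b$ and $C_b(m)$ for $b<a$. Since $q=p+m$, applying
\eqref{eqn:key} for $a=p,p-1,\ldots,i+1$ gives
\[
X_q\,Y_p\cdots Y_{i+1}=C_p(m)\cdots C_{i+1}(m)\;X_{i+m}X_{i+m+1}\cdots X_q .
\]
If $i>0$, then $k_i\le m-1$ because $i$ is not late. So $b+k_b<i+m$ for every
$b\le i$. Thus $X_{i+m},\ldots,X_q$ commute with $W$, and they are distinct from
the factors $X_{b+\lambda_b}$ in $W$. Moving them to the right proves
\eqref{eqn:group}.
\end{proof}

\begin{Lemma}\label{lem:lift}
For $A\subseteq[q]$, we have
$X_A\,\Sch_{v^\downarrow}(x;y)=\sum{\rm weight}\cdot\Sch_{v'}(x;y)$, where the sum
is over the $A$-lifts $v'$ of $v^\downarrow$ at time $1$.
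\end{Lemma}

\begin{proof}
Multiply by the $X_j$, $j\in A$, in increasing order of $j$, using
Theorem~\ref{thm:monk}. We show inductively that when we reach $j$, the entries in
positions $j,\ldots,q$ are those of $v^\downarrow$, and the earlier entries are at
least as large as in $v^\downarrow$. If so, the entry in position $j$ is smaller
than all earlier entries, and the negative sum is empty. That entry is also larger
than those in positions $j+1,\ldots,q$, so only $b>q$ occurs in the positive sum.
The terms are therefore the stay and the jumps at $j$, and each preserves the
inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The entry $v^\flat(a)$, for $a\le p$, occupies position $a+\lambda_a$ in
$v^\downarrow$. The word $H(\lambda)$ moves these entries to positions
$1,\ldots,p$, one after another, each past larger entries only. So
$H(\lambda)(v^\downarrow)=v^\flat$, and
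$\Sch_v=\partial_\gamma\partial_\alpha\partial_{H(\lambda)}\Sch_{v^\downarrow}$.

By Lemma~\ref{lem:peel}, $\Sch_u(x;z)=X_{[p]}F$ is symmetric in
$x_{p+1},\ldots,x_q$, and hence so is $F$. The letters of $\gamma$ and $T(\kappa)$
lie in $\{p+1,\ldots,q-1\}$, so their operators commute with $F$, with $X_{[p]}$
and with $\partial_\alpha$. Moreover, $\partial_\alpha$ commutes with $X_{[p]}$.
Lemma~\ref{lem:push}(i) now gives
\[
\Sch_u(x;z)\,\Sch_v
=\partial_\gamma\,F\,\partial_\alpha\,X_{[p]}\,\partial_{H(\lambda)}\,
\Sch_{v^\downarrow}
=\sum_\kappa\partial_{\gamma T(\kappa)}\,F\,\partial_{\alpha H(\kappa)}\,
X_{A_0(\kappa)}\,\Sch_{v^\downarrow}.
\]
Substitute the formula for $F$. If $m>0$, then $X_q$ commutes with
$\partial_\alpha$, and we apply Lemma~\ref{lem:push}(ii) with
$\Phi=\Sch_{u^1}(x;z')\,\partial_\alpha$ to the terms involving $u^1$. In both
cases, we obtain
\[
\Sch_u(x;z)\,\Sch_v=\sum_{\epsilon,\kappa}\partial_{\gamma T(\kappa)}\,
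\Sch_{u^\epsilon}(x;z')\,\partial_{\alpha H(\kappa)}\,
X_{A_\epsilon(\kappa)}\,\Sch_{v^\downarrow},
\]
where $\kappa$ is required to be good when $\epsilon=1$. Lemma~\ref{lem:lift} and
\eqref{eqn:act} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign to a vertex $(\tau,u,v)$ of depth $c-1$ the polynomial
\[
\partial_\tau\bigl(\Sch_u(x;z_c,z_{c+1},\ldots)\,\Sch_v(x;y)\bigr).
\]
If $u\ne id$, then Theorem~\ref{thm:step}, with the $z$ variables shifted, expresses
this as the weighted sum of the polynomials of its children. If $u=id$, it equals
$\Sch_{\tau(v)}(x;y)$. At the root of $\T(\tau,\tilde u,v)$, no letter of $\tau$
is a descent of $v$, so $\partial_\tau$ commutes with $\Sch_v$ and the polynomial
is $\Sch_u(x;z)\Sch_v(x;y)$. This proves (i). All our identities are homogeneous
term by term, so the weight of a $w$-leaf has degree $\ell(u)+\ell(v)-\ell(w)$.
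This gives (iii).

For (ii), set $z=y$ and follow a path from the root whose weight is nonzero.
We claim that each vertex $(\tau,u,v)$ of depth $c-1$ on it, with $u\neq id$,
satisfies
\begin{equation}\label{eqn:inv}
v(j)\ge c\qquad\text{for all }j\le q,
\end{equation}
where $q$ is the last descent of $u$. Given this, each stay at time $c$ contributes
$y_a-y_c$ with $a\geq c$, and $a\ne c$ because the weight is nonzero. So (ii)
follows from the claim.

The claim is trivial at the root. Assume \eqref{eqn:inv}, and consider the next
move $(\epsilon,\kappa,v')$. A lift does not decrease any of the first $q$ entries,
and $\alpha H(\kappa)$ only permutes those entries. By Lemma~\ref{lem:peel},
$u^\epsilon$ has no descent after $q$. The claim for the child therefore holds if
all of the first $q$ entries of $v'$ exceed $c$.

Otherwise $v^\downarrow(q)=v'(q)=c$, so there was no jump at $q$. There was no stay
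at $q$ either, since it would contribute $y_c-y_c=0$. Hence
$q\notin A_\epsilon(\kappa)$. If $m=0$, then $A_0(\kappa)=[q]$, so we must have
$m>0$. The set $A_1(\kappa)$ always contains $q$, since either $i(\kappa)=p$ or
$k_p=m$. So we must have $\epsilon=0$. Also $p=0$ or $k_p<m$, and in either case
every letter of $\alpha H(\kappa)$ is at most $q-2$. The entry $c$ therefore remains
in position $q$, and the first $q-1$ entries exceed $c$. Since $u^0$ has no descent
after $q-1$, the claim holds for the child.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:row}]
The first $k$ entries of $\tilde u$ decrease, so every peak of $\tilde u$ exceeds
$k$. A peak indexes a nonempty row of $D(\tilde u)$. Since $u$ and $\tilde u$ agree
after position $k$, there is at most one nonempty row below row $k$. Thus all
$132$-patterns of $\tilde u$ have the same peak, and $\tilde u$ is thin. No letter
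of $\tau$ is a descent of $v$, so Theorem~\ref{thm:main} applies.
\end{proof}

\noindent{\bf Extensions to $K$-theory.}
Our argument discards a term whenever a letter meets an ascent, because
$\partial_i$ then annihilates the Schubert polynomial. The corresponding operator
$\pi_i$ on Grothendieck polynomials fixes such a term, and cancellation results.
For example, applying $\pi_1$ to
$\Gro_{132}\Gro_{213}=\Gro_{312}+\Gro_{231}-\Gro_{321}$ gives
$\Gro_{132}+\Gro_{231}-\Gro_{231}$. A $K$-theoretic form of
Theorem~\ref{thm:main} along these lines would need a uniform way to remove such
pairs, and we have not found one.

\begin{thebibliography}{99}

\bibitem{buch} A.~Buch, \emph{Mutations of puzzles and equivariant cohomology of
two-step flag varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem{BKPT} A.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, \emph{The puzzle
conjecture for the cohomology of two-step flag manifolds}, J. Algebraic Combin.
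\textbf{44} (2016).

\bibitem{FGX} N.~Fan, P.~Guo and R.~Xiong, \emph{Bumpless pipe dreams meet
puzzles}, arXiv:2309.00467.

\bibitem{GX} Y.~Gao and R.~Xiong, \emph{Graham positivity of triple Schubert
calculus}, preprint, 2025.

\bibitem{graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus},
Duke Math. J. \textbf{109} (2001).

\bibitem{HY} R.~Hodges and H.~Yin, \emph{A Schubert sandwich: $\#$P-hardness and
conditional completeness}, arXiv:2612.11453.

\bibitem{huang} D.~Huang, \emph{Schubert products for permutations with separated
descents}, arXiv:2105.01591.

\bibitem{knutson} A.~Knutson, \emph{Descent-cycling in Schubert calculus},
Experiment. Math. \textbf{10} (2001).

\bibitem{KY} A.~Knutson and A.~Yong, \emph{A formula for $K$-theory truncation
Schubert calculus}, Int. Math. Res. Not. (2004).

\bibitem{KZ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
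integrability I: invariant trilinear forms}, arXiv:1706.10019.

\bibitem{KZ3} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and
integrability III: separated descents}, arXiv:2306.13855.

\bibitem{kogan} M.~Kogan, \emph{RC-graphs and a generalized
Littlewood--Richardson rule}, Int. Math. Res. Not. (2001).

\bibitem{KV} A.~Kohnert and S.~Veigneau, \emph{Using Schubert basis to compute
with multivariate polynomials}, Adv. in Appl. Math. \textbf{19} (1997), 45--60.

\bibitem{liu} R.~Liu, \emph{Twisted Schubert polynomials}, arXiv:1905.12839.

\bibitem{macdonald} I.~G.~Macdonald, \emph{Notes on Schubert polynomials},
Publ. LaCIM 6, Montr\'eal, 1991.

\bibitem{PW} O.~Pechenik and A.~Weigandt, \emph{An inverse Grassmannian
Littlewood--Richardson rule and extensions}, Forum Math. Sigma \textbf{12} (2024).

\bibitem{samuel1} M.~Samuel, \emph{A Molev--Sagan type formula for double Schubert
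polynomials}, arXiv:2401.11060.

\bibitem{samuel2} M.~Samuel, \emph{Dominant permutations, positive mixed-variable
formulas, and product--splitting equivalence for (double) Schubert polynomials},
arXiv:2611.10953.

\bibitem{sottile} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert
polynomials}, Ann. Inst. Fourier \textbf{46} (1996), 89--110.

\bibitem{yu} T.~Yu, \emph{Two-row Schur times Schubert via parallel classes of
positroid varieties}, arXiv:2611.07351.

\end{thebibliography}

\end{document}
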